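# Exact linewidth and synchronization threshold of superradiant lasers with inhomogeneous broadening and coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for superradiant lasers with inhomogeneous gain rest largely on numerical second-order cumulant expansions. Here we obtain the large-$N$ line shape from the full master equation, for any number of atomic clusters with arbitrary frequencies, couplings, inverting pump rates and dephasing rates. We prove that a laser prepared on a stable lasing solution emits a Lorentzian line, and we give its width in closed form. The width obeys the sharp bound $1/\Delta\nu\le 1/\xi+N/(c_*\Gamma)$, where $\xi$ is the cavity dephasing rate, $\Gamma$ the atomic decay rate and $c_*=(71+17\sqrt{17})/4\approx35.27$. We also derive the synchronization threshold of a bad-cavity laser far above the lasing threshold. It depends on the frequency distribution only through its variance, and a spread of couplings can lower it.

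## I. Introduction

A laser on a narrow atomic transition can store its phase in the atoms, which protects its frequency from cavity noise [1,2]. Continuous operation on a narrow optical line has recently been reported [3]. In any real ensemble the atoms differ in frequency and coupling, and the achievable stability depends on how much of this disorder the laser tolerates.

Bychek et al. [4] studied this question numerically with a cumulant expansion. They found a critical pump rate $R_c\approx0.4\sigma$ for a frequency spread $\sigma$, and a linewidth insensitive to coupling variations. With the same method, Kazakov et al. [5] obtained an optimal linewidth of about $64\Gamma/N$ for identical atoms. Linearized Langevin theories give linewidths for identical atoms [6,7] and for other models of inhomogeneous gain [8,9], but they do not control the error of the linearization. Rigorous large-$N$ results [10,11] cover times far shorter than the coherence time, which is of order $N$. Stability has been analyzed for particular line shapes [12,13], for two ensembles [14] and in a simplified model of a solid-state experiment [15].

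In this work we follow the master equation for arbitrarily many coherence times. To our knowledge this gives the first proof of the line shape of this model. The resulting linewidth formula can be optimized over all ensembles at once, which yields a sharp limit. We then determine the critical pump rate for arbitrary distributions of frequencies and couplings. All proofs are in the appendices.

## II. Model

We use the model of Ref. [4], with $N$ two-level atoms and one cavity mode. In a frame rotating at a frequency $\Omega$, fixed below,

$$H=\delta_c a^\dagger a+\sum_i\delta_i\sigma_i^+\sigma_i^-+\sum_i g_i(a\sigma_i^++a^\dagger\sigma_i^-),\tag{1}$$

where $\delta_c=\omega_c-\Omega$ and $\delta_i=\omega_i-\Omega$. Observables evolve under

$$\mathcal L^\dagger=i[H,\cdot]+\kappa\mathcal D[a]+\xi\mathcal D[a^\dagger a]+\sum_i\big(\Gamma\mathcal D[\sigma_i^-]+R_i\mathcal D[\sigma_i^+]+\nu_i\mathcal D[\sigma_i^+\sigma_i^-]\big),\tag{2}$$

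with $\mathcal D[c]O=c^\dagger Oc-\{c^\dagger c,O\}/2$. The dissipators describe cavity loss, cavity dephasing, atomic decay, pumping and atomic dephasing. We assume $g_i>0$ and $R_i>\Gamma>0$.

The ensemble consists of $M$ clusters of $N_m=\pi_mN$ identical atoms. We let $N\to\infty$ with $M$, $\pi_m$, $Ng_i^2$, $N\xi$ and all other parameters fixed. From now on we suppress atom indices, and an unlabelled sum runs over all atoms. Define

$$\gamma_1=R+\Gamma,\qquad \gamma_2=\frac{R+\Gamma+\nu}{2},\qquad d=\frac{R-\Gamma}{R+\Gamma}.\tag{3}$$

Each cluster has a Bloch vector $\mathbf s=(u,v,z)$, with $s_\perp=u+iv=-2i\langle\sigma^-\rangle$ and $z=\langle\sigma^z\rangle$. The mean-field equations are

$$\begin{aligned}\dot a&=-(\kappa/2+i\delta_c)a+\tfrac12\sum g s_\perp,\\ \dot s_\perp&=-(\gamma_2+i\delta)s_\perp+2gaz,\\ \dot z&=\gamma_1(d-z)-2g\,\mathrm{Re}(a^*s_\perp).\end{aligned}\tag{4}$$

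For a stationary field $a=\sqrt n>0$, set

$$r=2g\sqrt n,\qquad W^2=\gamma_2^2+\frac{\gamma_2r^2}{\gamma_1},\qquad Q=W^2+\delta^2,\qquad w=\frac{dg^2}{Q}.$$

The stationary Bloch vectors are

$$\mathbf s=\frac dQ\,\big(r\gamma_2,\,-r\delta,\,\gamma_2^2+\delta^2\big),\tag{5}$$

and the photon number $n$ and laser frequency $\Omega$ solve

$$\kappa/2=\sum w\gamma_2,\qquad \delta_c=-\sum w\delta.\tag{6}$$

Rotating the common phase of $a$ and $s_\perp$ generates a circle $\mathcal C$ of such lasing solutions. The Jacobian $J$ of Eqs. (4) therefore has a zero eigenvalue. We call the solution *stable* if this eigenvalue is algebraically simple and all others have negative real parts.

Appendix A specifies a measurement whose outcome $x$ estimates $(a/\sqrt N,\mathbf s_1,\dots,\mathbf s_M)$, with added noise of order $N^{-1/2}$. We call a sequence of quantum states *locked* if the distance from $x$ to $\mathcal C$ tends to zero in probability and $\langle(a^\dagger a)^2\rangle=O(N^2)$. One example is the coherent field $\sqrt n$ with the atoms in the product state (5). Its phase average is another.

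## III. Linewidth of inhomogeneously broadened ensembles

With the saturation $\zeta=1-z/d$, define

$$\alpha=\frac{\sum w\zeta\delta}{\sum w\zeta\gamma_2},\qquad \mu=w\,\frac{W^2-\delta^2+2\alpha\gamma_2\delta}{Q},\qquad P=\frac1{1+\sum\mu}.\tag{7}$$

Here $\alpha$ is an amplitude–phase coupling factor like Henry's [16], and $P=\partial\Omega/\partial\omega_c$ is the cavity pulling coefficient. Each atom also has a phase sensitivity and a diffusion matrix,

$$\begin{aligned}\boldsymbol\ell&=\frac g{2Q}\Big(\alpha\gamma_2-\delta,\ \frac{W^2}{\gamma_2}+\alpha\delta,\ \frac{r(\alpha\gamma_2-\delta)}{\gamma_1}\Big),\\ \mathsf D&=2\,\mathrm{diag}(\gamma_2,\gamma_2,\gamma_1)-\gamma_1d\,(\hat{\mathbf z}\mathbf s^T+\mathbf s\hat{\mathbf z}^T).\end{aligned}\tag{8}$$

The matrix $\mathsf D$ is the symmetrically ordered one of Langevin theory [7].

**Result 1.** *Let the lasing solution be stable and the initial state locked. For every fixed $T$, uniformly in $0\le t,\tau\le TN$,*

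$$\frac{\langle a^\dagger(t+\tau)a(t)\rangle}{n}=e^{i\Omega_1\tau-\Delta\nu\,\tau/2}+o(1),\tag{9}$$

*where $\Omega_1=O(1/N)$ is a real frequency shift and*

$$\boxed{\ \Delta\nu=P^2\Big[\xi+\frac{\kappa(1+\alpha^2)}{4n}+\frac1n\sum\boldsymbol\ell^T\mathsf D\boldsymbol\ell\Big].\ }\tag{10}$$

The line is thus Lorentzian with full width $\Delta\nu$. Evaluating it requires only the two equations (6), in place of $O(M^2)$ cumulant equations.

For an ensemble symmetric about $\Omega=\omega_c$, one has $\alpha=0$. Inserting Eq. (5) into Eq. (8) then gives

$$\boldsymbol\ell^T\mathsf D\boldsymbol\ell=\frac{g^2}{2Q}\Big[\gamma_2+\frac{r^2}{\gamma_1}\Big(1-\frac{d^2\delta^2(\delta^2+r^2+\gamma_2^2+2\gamma_1\gamma_2)}{Q^2}\Big)\Big].\tag{11}$$

For identical atoms, $\alpha=\delta/\gamma_2$ and $P=2\gamma_2/(\kappa+2\gamma_2)$. At $\xi=0$, Eq. (10) reduces to the standard formula $\Delta\nu=P^2(1+\alpha^2)\kappa(1+z)/(4nz)$ [6]. On resonance and for $\kappa\gg\gamma_2$, the cumulant result, Eq. (35) of Ref. [5], equals $2\Delta\nu-2\gamma_2/N$. The cumulant linewidth therefore differs from Eq. (10) already at leading order in $1/N$.

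We next ask whether some choice of detunings, couplings and pump profile could outperform identical atoms.

**Result 2.** *Every stable lasing solution satisfies*

$$\Delta\nu\ge P^2\xi+\frac{(1-P)^2}{\sum\Theta^{-1}},\qquad \Theta=\frac{(R+\Gamma+\nu)^2}{2\big(\sqrt{2R}-\sqrt{R+\Gamma}\big)^2}.\tag{12}$$

*With $c_*=(71+17\sqrt{17})/4$, it follows that*

$$\Delta\nu\ge P^2\xi+(1-P)^2\frac{c_*\Gamma}{N},\qquad \frac1{\Delta\nu}\le\frac1\xi+\frac N{c_*\Gamma}.\tag{13}$$

*The first bound in Eq. (13) is attained, for every $\kappa$, by identical resonant atoms with*

$$\nu=0,\qquad R=\frac{5+\sqrt{17}}2\,\Gamma,\qquad \frac{4Ng^2}{\kappa}=\frac{19+5\sqrt{17}}2\,\Gamma.\tag{14}$$

*For $\xi>0$, the second is attained if also $\kappa=(R+\Gamma)N\xi/(c_*\Gamma)$. Finally, if $\alpha=0$ and $0<P<1$,*

$$\Delta\nu\ge P^2\xi+4(1-P)^2\Big[\sum\frac{\gamma_2}{\gamma_2^2+\delta^2}\Big]^{-1}.\tag{15}$$

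Equation (13) holds for good and bad cavities alike. At best, the coherence times of the cavity and the atoms add. For a laser insensitive to its cavity ($P\to0$), the optimum over all ensembles is $35.27\,\Gamma/N$, which replaces the estimate $64\Gamma/N$ of Ref. [5].

Equation (15) gives the cost of broadening. Suppose $\gamma_2$ is common to all atoms and the clusters sample a Gaussian finely on the scale $\gamma_2$. The sum then approaches an integral bounded by $N\sqrt{\pi/2}/\sigma$. No choice of pump or couplings can bring $\Delta\nu$ below $4\sqrt{2/\pi}\,(1-P)^2\sigma/N$. We do not claim that this last constant is sharp.

## IV. Synchronization of ensembles with variable coupling strength

We now determine when the lasing solution is stable. Let all atoms share $R$ and $\nu$. The couplings take $K$ distinct values $g_k$, with fractions $p_k$. Each coupling class has the same frequency distribution, which need not be symmetric and has variance $\sigma^2>0$. An overline denotes the average over atoms, and $g_{\rm eff}^2=\overline{g^2}$.

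We take $\kappa\to\infty$ with $\eta_k=2Ng_k^2/\kappa^2$, the atomic rates and all frequencies fixed. This describes a bad cavity far above the lasing threshold. Define $y_j$ and $V_j$ by

$$\sum_k\frac{p_k\eta_k}{y_j-\eta_k}=1,\qquad V_j=\sum_k\frac{p_k\eta_k^2}{(y_j-\eta_k)^2}-1.\tag{16}$$

There are $K$ roots, one between each pair of adjacent $\eta_k$ and one above the largest. Each $V_j$ is the variance of $\eta/(y_j-\eta)$, so it is positive unless $K=1$.

**Result 3.** *Let*

$$\sigma_c^2=\gamma_2\min_{j,k}\Big\{\gamma_1+\frac{\gamma_1+\gamma_2}2V_j-(R-\Gamma)y_j,\ \ \frac{\gamma_1+\gamma_2}{p_k}\Big\}.\tag{17}$$

*For sufficiently large $\kappa$ a lasing solution exists. Every such solution is stable if $\sigma^2<\sigma_c^2$ and unstable if $\sigma^2>\sigma_c^2$. In the stable case, up to relative corrections $O(1/\kappa)$,*

$$\Delta\nu=\frac{2g_{\rm eff}^2}{\kappa}\,\frac{R+\Gamma+\nu}{R-\Gamma}+\xi\Big(\frac{R+\Gamma+\nu}{\kappa}\Big)^2.\tag{18}$$

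In this regime the linewidth depends on the couplings only through $g_{\rm eff}$, as observed in Ref. [4]. It does not depend on $\sigma$.

For equal couplings, $y=2\eta$ and $V=0$. The stability condition becomes

$$2\sigma^2<(R+\Gamma+\nu)\Big[R+\Gamma-\frac{4Ng^2}{\kappa^2}(R-\Gamma)\Big].\tag{19}$$

Disorder thus lowers the collective coupling at which steady emission becomes unstable, in qualitative agreement with Ref. [15].

For $g\sqrt N\ll\kappa$, the critical pump rate is

$$R_c=\sqrt{2\sigma^2+\nu^2/4}-\nu/2-\Gamma.\tag{20}$$

This quantifies the dephasing-assisted synchronization found in Ref. [4]. The assistance has a cost, since at $R=R_c$ both terms of Eq. (18) grow with $\nu$.

For $g\sqrt N\ll\kappa$ the terms containing $y_j$ are negligible, so any spread of couplings raises $\sigma_c$. For a uniformly filled standing wave, with $K\to\infty$ taken last, Appendix D gives

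$$\sigma_c^2=\gamma_2\Big[\frac{3\gamma_1+\gamma_2}{2}-\frac{16Ng_{\rm eff}^2}{3\kappa^2}(R-\Gamma)\Big].\tag{21}$$

At $\nu=0$ and $g\sqrt N\ll\kappa$, the standing wave lowers $R_c+\Gamma$ from $\sqrt2\,\sigma$ to $\sqrt{8/7}\,\sigma$.

Both values exceed the fit $R_c\approx0.4\sigma$. That fit marks the pump at which the peaks of 31 clusters, spaced by $0.2\sigma$, merge in the cumulant spectrum. Merging does not imply synchronized lasing. In particular, the $N=100$ data in Fig. 6 of Ref. [4] have $4Ng^2/\kappa=0.4\Gamma$, whereas Eq. (6) requires $4Ng^2/\kappa>R+\Gamma$.

## V. Conclusions

We derived the large-$N$ line shape of an inhomogeneous superradiant laser from its master equation. The linewidth has a sharp lower bound that no arrangement of frequencies, couplings or inverting pump rates can improve. In a bad cavity far above the lasing threshold, the frequency variance and the coupling distribution decide whether the atoms synchronize. The resulting linewidth depends on the disorder only through $g_{\rm eff}$.

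The results are asymptotic in $N$ and assume $\xi=O(1/N)$, so they do not cover cavity noise as strong as $\xi\sim\kappa$. Result 1 describes a laser prepared in its lasing state. It also gives the spectrum of the exact stationary state whenever that state is locked. We have not determined when this holds, since other attractors may coexist with $\mathcal C$. Unpumped atoms and collective pumping [17] lie outside the assumptions of Result 2.

## Appendix A. Expansion of the master equation

We combine the usual phase-space rules for the field [6] with the single-spin estimator used in classical shadows [18].

Measure the field by heterodyne detection, and let $\beta$ be the outcome divided by $\sqrt N$. Let $\boldsymbol\sigma$ be the three Pauli operators with mean $\mathbf s$. Measure each atom with outcomes $\mathbf m$ on the sphere of radius 3, using the positive operator density $1+\mathbf m\cdot\boldsymbol\sigma/3$ relative to the uniform distribution. Integration against this density maps

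$$1\mapsto1,\qquad m^j\mapsto\sigma^j,\qquad m^jm^l\mapsto3\delta_{jl}.\tag{A1}$$

Let $\mathbf s_m$ be the mean outcome in cluster $m$, and put $x=(\mathrm{Re}\,\beta,\mathrm{Im}\,\beta,\mathbf s_1,\dots,\mathbf s_M)$. Write $\mathcal E[f]$ for the operator whose expectation value is the average of $f(x)$. This map is positive, and $\|\mathcal E[f]\|\le\sup|f|$. In these variables Eqs. (4) read $\dot x=F(x)$, with $F$ and its Jacobian $J(x)$ independent of $N$.

**Lemma.** *If $f$ is smooth and constant outside a compact set, then in operator norm*

$$\mathcal L^\dagger\mathcal E[f]=\mathcal E[F\cdot\nabla f+N^{-1}Lf]+O(N^{-2}),\tag{A2}$$

$$L=\tfrac12\sum_{p,q}(D-J\Sigma-\Sigma J^T)_{pq}\,\partial_p\partial_q+\tfrac12N\xi\,\partial_\varphi^2 .$$

*Here $\partial_\varphi$ rotates $\beta$ alone. The block-diagonal matrices $D$ and $\Sigma$ equal $\kappa/4$ and $1/4$ on the field, and $\mathsf D(\mathbf s_m)/\pi_m$ and $2/\pi_m$ on cluster $m$.*

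*Proof.* After subtracting a constant, $f$ has compact support. The coherent-state identities

$$a\,\mathcal E[f]=\sqrt N\,\mathcal E[\beta f],\qquad \mathcal E[f]\,a=\sqrt N\,\mathcal E[(\beta-N^{-1}\partial_{\beta^*})f]\tag{A3}$$

and their adjoints apply to the terms involving only the cavity. They give the free field drift plus $(\kappa/N)\partial_\beta\partial_{\beta^*}+(\xi/2)\partial_\varphi^2$. This is the field block of Eq. (A2).

Now fix a cluster and put $\epsilon=1/N_m$. Let $\partial_j$ differentiate its Bloch vector, with repeated indices summed. Let $\mathcal E_i$ be defined like $\mathcal E$, but with the term $\epsilon\mathbf m_i$ omitted from $\mathbf s_m$. Then $\mathcal E_i[h]$ acts trivially on atom $i$. Taylor expansion and Eq. (A1) give

$$\mathcal E[h]=\mathcal E_i[h+\tfrac32\epsilon^2\partial_j\partial_jh]+\epsilon\,\sigma_i^j\,\mathcal E_i[\partial_jh]+O(\epsilon^3).\tag{A4}$$

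For $B=B_0+\mathbf B\cdot\boldsymbol\sigma$, expand $\mathcal E[(B_0+\mathbf B\cdot\mathbf m_i)h]$ in the same way and average over the cluster. This yields

$$\epsilon\sum_iB_i\,\mathcal E_i[h]=\mathcal E\big[(B_0+\mathbf B\cdot\mathbf s)h-\epsilon(B_0s^j+3B^j)\partial_jh\big]+O(\epsilon^2).\tag{A5}$$

With $G=g\sqrt N$, Eq. (A3) writes the interaction term of atom $i$ as

$$iG\big\{[\sigma_i^+,\mathcal E[\beta f]]+[\sigma_i^-,\mathcal E[\beta^*f]]\big\}+\frac{iG}N\big\{\mathcal E[\partial_{\beta^*}f]\sigma_i^+-\sigma_i^-\mathcal E[\partial_\beta f]\big\}.$$

The first brace and the purely atomic terms form the Bloch generator in the classical field $\beta$. It annihilates the identity and maps $\boldsymbol\sigma$ to $J_m\boldsymbol\sigma+\gamma_1d\hat{\mathbf z}$. Here $J_m$ is the cluster block of $J$, whose symmetric part is $-\mathrm{diag}(\gamma_2,\gamma_2,\gamma_1)$. By Eqs. (A4) and (A5), the sum over the cluster gives the atomic drift plus

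$$-\epsilon\,(\gamma_1d\,\hat{\mathbf z}\mathbf s^T+3J_m)_{jl}\,\partial_j\partial_lf=\tfrac\epsilon2(\mathsf D-2J_m-2J_m^T)_{jl}\,\partial_j\partial_lf .$$

This is the cluster block of Eq. (A2).

For the second brace, write $\sigma^-=\mathbf B\cdot\boldsymbol\sigma$ and $[\sigma^-,\sigma^j]=\Lambda^j(\boldsymbol\sigma)$, with $\Lambda^j$ linear. Then $\sigma^-\sigma^j=B^j+\Lambda^j/2$. By Eqs. (A4) and (A5), the $\sigma^-$ term sums to

$$-iG\pi_m(\mathbf B\cdot\mathbf s)\,\partial_\beta f+\frac{iG}{N}\big(2B^j-\tfrac12\Lambda^j(\mathbf s)\big)\partial_j\partial_\beta f .$$

The first part is the remaining field drift. The mixed entries of $J$ are $\partial_jF_\beta=-iG\pi_mB^j$ and $\partial_{\beta^*}F_j=iG\Lambda^j$. The second part is therefore

$$-\frac1N\Big(\frac2{\pi_m}\partial_jF_\beta+\frac12\partial_{\beta^*}F_j\Big)\partial_j\partial_\beta f .$$

Together with the conjugate differential operator from the $\sigma^+$ term, this is the mixed block of Eq. (A2). Each atom leaves a remainder $O(N^{-3})$, so the total remainder is $O(N^{-2})$. ∎

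## Appendix B. Decay of the field correlation function

We use the asymptotic phase of an oscillator [19], which also underlies semiclassical phase reduction [20]. The lemma lets us control the error for times of order $N$. Write $\langle f\rangle_t=\mathrm{tr}(\rho_t\mathcal E[f])$.

**Phase function.** Near $\mathcal C$, use the field phase $\varphi$ and rotation-invariant coordinates $x_\perp$ that vanish on $\mathcal C$. The flow of $x_\perp$ is autonomous and linearly stable. Hence there is a positive definite quadratic form $U(x_\perp)$ with $F\cdot\nabla U\le-cU$ near $\mathcal C$, for some $c>0$.

The rate $\dot\varphi$ is a smooth function of $x_\perp$ that vanishes at zero. The function $\theta=\varphi+\int_0^\infty\dot\varphi\,dt$ is smooth, because $x_\perp(t)$ and its derivatives with respect to the initial point decay exponentially. It obeys $F\cdot\nabla\theta=0$. Differentiating this on $\mathcal C$, where $F=0$, gives $\nabla\theta^TJ=0$.

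To find this null vector, let primes denote deviations from the solution with $a=\sqrt n$. The linearization of Eqs. (4) conserves

$$\alpha\,\mathrm{Re}\,a'+\mathrm{Im}\,a'+\sum\boldsymbol\ell\cdot\mathbf s'\tag{B1}$$

if every atom satisfies

$$\gamma_2\ell_u+\delta\ell_v+r\ell_z=\frac{\alpha g}2,\qquad \gamma_2\ell_v-\delta\ell_u=\frac g2,\qquad \gamma_1\ell_z=r\ell_u,$$

and if

$$\sum2g(z\ell_v-v\ell_z)=\frac\kappa2-\alpha\delta_c,\qquad \sum2g(z\ell_u-u\ell_z)=\frac{\alpha\kappa}2+\delta_c .$$

Equation (8) solves the first three conditions. The two summands then become $w(\gamma_2+\alpha\delta)$ and $w(\alpha\gamma_2-\delta)(1-2\zeta)$. By Eq. (6), the fourth condition holds for any $\alpha$, and the fifth holds for the $\alpha$ of Eq. (7).

A unit rotation has $a'=i\sqrt n$ and $\mathbf s'=\mathbf t\equiv(-v,u,0)$. Equations (5) and (8) give

$$\boldsymbol\ell\cdot\mathbf t=\sqrt n\,\mu .\tag{B2}$$

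The form (B1) thus takes the value $\sqrt n(1+\sum\mu)$, which is nonzero because the zero eigenvalue is simple. Hence $\nabla\theta$ is $P/\sqrt n$ times that form.

In particular, $\partial_\varphi\theta=P$. Differentiating $F=0$ with respect to $\omega_c$ and contracting with $\nabla\theta$ shows that $P=\partial\Omega/\partial\omega_c$.

By rotation symmetry, $\lambda=e^{-i\theta}Le^{i\theta}$ is constant on $\mathcal C$. Since $\nabla\theta^TJ=0$, the measurement noise $\Sigma$ drops out of its real part:

$$-2\,\mathrm{Re}\,\lambda=\nabla\theta^TD\,\nabla\theta+N\xi P^2=N\Delta\nu,\tag{B3}$$

with $\Delta\nu$ given by Eq. (10). We set $\Omega_1=-\mathrm{Im}\,\lambda/N$.

**Moments.** The excitation number $\mathcal N=a^\dagger a+\sum\sigma^+\sigma^-$ commutes with $H$ and with the dephasing operators. Using $a^\dagger a\ge\mathcal N-N$, Eq. (2) gives $\mathcal L^\dagger\mathcal N^j\le-\kappa\mathcal N^j+O(N^j)$ for $j=1,2$. Thus $\langle|\beta|^{2j}\rangle_t$ stays bounded if it is bounded initially.

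**Confinement.** Consider positive operators $\rho_0$ with bounded trace and bounded $\langle|\beta|^2\rangle_0$, whose weight outside each neighbourhood of $\mathcal C$ tends to zero.

Fix a small $\varepsilon>0$. Let $h$ be smooth and nondecreasing, equal to 0 below $\varepsilon$ and to 1 above $2\varepsilon$. Extend $h(U)$ by 1 away from $\mathcal C$. Because $h'\ge0$, Taylor's theorem gives $|h''|^2\le2h'\sup|h'''|$. Therefore

$$(F\cdot\nabla+N^{-1}L)\,h(U)\le-c\varepsilon h'+\frac{C_1}N\sqrt{h'}\le-\frac{c\varepsilon}2h'+\frac{C_2}{N^2},$$

with constants that depend on $\varepsilon$ but not on $N$. The lemma and the positivity of $\mathcal E$ imply

$$\langle h(U)\rangle_t+\frac{c\varepsilon}2\int_0^t\langle h'(U)\rangle_{t'}\,dt'\le\langle h(U)\rangle_0+O(t/N^2).\tag{B4}$$

The right side tends to zero uniformly for $t\le TN$. Since $\varepsilon$ is arbitrary, the weight remains concentrated on $\mathcal C$. In particular, locked states stay locked.

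**Phase decay.** Apply the lemma to $f=[1-h(U)]e^{i\theta}$:

$$\frac{d}{dt}\langle f\rangle_t=\frac\lambda N\langle f\rangle_t+O\big(\langle h'(U)\rangle_t\big)+\frac1N\langle Lf-\lambda f\rangle_t+O(N^{-2}).$$

The function $Lf-\lambda f$ is bounded, continuous and zero on $\mathcal C$, so its average tends to zero uniformly. Together with Eq. (B4), this shows that all three error terms integrate to $o(1)$ over $[0,TN]$. Thus $\langle f\rangle_t=e^{\lambda t/N}\langle f\rangle_0+o(1)$.

On $\mathcal C$ we have $\beta=\sqrt{n/N}\,f$. The second-moment bound then gives

$$\langle\beta\rangle_t=e^{\lambda t/N}\langle\beta\rangle_0+o(1).\tag{B5}$$

**Two-time correlation.** Let $\rho$ be the locked state at time $t$, and put $A=a/\sqrt N=\mathcal E[\beta]$. Then

$$A\rho=\frac14\sum_{b^4=1}b^*\rho_b,\qquad \rho_b=(1+bA)\rho(1+bA)^\dagger .$$

By Eq. (A3), the average of $h(U)$ in $\rho_b$ equals that of $|1+b\beta|^2h(U)$ in $\rho$, up to $O(1/N)$. This tends to zero by the Cauchy–Schwarz inequality and the fourth-moment bound. The same bound controls the trace and second moment of $\rho_b$.

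Equation (B5) therefore applies to each $\rho_b$. Taking its complex conjugate and summing gives

$$\mathrm{tr}\big[A^\dagger e^{\mathcal L\tau}(A\rho)\big]=e^{\lambda^*\tau/N}\,\mathrm{tr}[A^\dagger A\rho]+o(1).$$

By the regression theorem the left side is $\langle a^\dagger(t+\tau)a(t)\rangle/N$. Since $\mathrm{tr}[A^\dagger A\rho]\to n/N$, Result 1 follows. ∎

## Appendix C. Lower bounds on the linewidth

Equation (5) gives $0<z<d$ and

$$|\mathbf t|^2=4nwz,\qquad 4nw=\gamma_1(d-z)/\gamma_2 .\tag{C1}$$

**Atomic noise.** The vector $\mathbf t$ is an eigenvector of $\mathsf D$ with eigenvalue $2\gamma_2$. On the orthogonal plane, $\mathsf D$ has diagonal entries $2\gamma_2$ and $2\gamma_1(1-dz)$, and off-diagonal entry $-\gamma_1d|\mathbf t|$. This block is positive semidefinite, because $\gamma_1\le2\gamma_2$ and $|\mathbf t|^2\le2(d-z)\le2(1-dz)$. With Eq. (B2),

$$\frac{\boldsymbol\ell^T\mathsf D\boldsymbol\ell}{n}\ge\frac{2\gamma_2\mu^2}{|\mathbf t|^2}=\frac{\gamma_2\mu^2}{2nwz}.$$

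**Cavity noise.** Since $W\ge\gamma_2$, we have $(W^2-\delta^2)^2+4\gamma_2^2\delta^2\le Q^2$. The Cauchy–Schwarz inequality gives $\mu^2\le(1+\alpha^2)w^2$. By Eq. (6),

$$\frac{\kappa(1+\alpha^2)}{4n}\ge\sum\frac{\gamma_2\mu^2}{2nw}.$$

**Combined bound.** Adding the two estimates and using Eq. (C1),

$$\frac{\Delta\nu}{P^2}-\xi\ge\sum\mu^2\,\frac{2\gamma_2^2(1+z)}{\gamma_1z(d-z)}\ge\sum\mu^2\Theta\ge\frac{(\sum\mu)^2}{\sum\Theta^{-1}}.$$

The middle step uses $z(d-z)/(1+z)\le(\chi-1)^2$ with $\chi=\sqrt{1+d}$, where equality holds at $z=\chi-1$. Since $P\sum\mu=1-P$, Eq. (12) follows.

Furthermore, $\Theta\ge\Gamma/[(2-\chi^2)(\chi-1)^2]$, with equality at $\nu=0$. The denominator is largest at $\chi=(1+\sqrt{17})/4$, where it equals $1/c_*$. This proves the first bound in Eq. (13). Minimizing over $P$ proves the second.

**Attainment.** For identical resonant atoms, $\alpha=0$, $\mu=w$ and $\boldsymbol\ell$ is parallel to $\mathbf t$. All steps are then equalities if $\nu=0$, $\chi=(1+\sqrt{17})/4$ and $z=\chi-1$. Since $z=\kappa\gamma_2/(2Ng^2)$, these are the parameters (14). The stated value of $\kappa$ gives the minimizing $P$.

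It remains to check stability. With $k=\kappa/2$, the phase variables have eigenvalues $0$ and $-(k+\gamma_2)$. The amplitude variables have the characteristic polynomial

$$\lambda^3+(k+\gamma_1+\gamma_2)\lambda^2+[\gamma_1(k+\gamma_2)+r^2]\lambda+2kr^2 .$$

Here $r^2=\gamma_1\gamma_2(d/z-1)=\chi\gamma_1\gamma_2$. The product of the two middle coefficients exceeds $\gamma_1(k+\gamma_2)^2\ge4k\gamma_1\gamma_2>2kr^2$. The Routh–Hurwitz criterion therefore holds for every $\kappa$.

**Broadening.** Let $\alpha=0$. From $\gamma_1\le2\gamma_2$ we get $r^2+\gamma_2^2+2\gamma_1\gamma_2\le2W^2+3\gamma_2^2$. With $d<1$, Eq. (11) then gives

$$\frac{2\gamma_2Q^3}{g^2}\,\boldsymbol\ell^T\mathsf D\boldsymbol\ell\ge W^6+\gamma_2^2\delta^2(\delta^2+3\gamma_2^2-W^2)\ge W^4(W^2-\delta^2).$$

For atoms with $\mu>0$, that is $|\delta|<W$, it follows that

$$\frac{\boldsymbol\ell^T\mathsf D\boldsymbol\ell}{n\mu^2}\ge\frac{2QW^4}{\gamma_1(W^2-\gamma_2^2)(W^2-\delta^2)}\ge\frac{2Q^2}{\gamma_1(W^2-\gamma_2^2)}\ge\frac{4(\gamma_2^2+\delta^2)}{\gamma_2}.$$

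We used $W^4\ge(W^2-\delta^2)Q$ and $Q^2\ge4(W^2-\gamma_2^2)(\gamma_2^2+\delta^2)$. The $\mu$ of these atoms sum to at least $(1-P)/P$, and the other atoms add nonnegative noise. The Cauchy–Schwarz inequality gives Eq. (15). ∎

## Appendix D. Stability of the synchronized solution

**Lasing solution.** The second of Eqs. (6) reads $\Omega=(\omega_c+\sum w\omega)/(1+\sum w)$. Thus $\Omega$ lies in the fixed interval spanned by the cavity and atomic frequencies. For large $\kappa$ and any $\Omega$ in this interval, the first equation has a unique root $n>0$, by monotonicity. The weighted mean maps the interval continuously into itself, so a solution exists.

Since $Ng^2\propto\kappa^2$, the first equation forces $Q$ to be of order $\kappa$. Up to relative corrections $O(1/\kappa)$, every solution has

$$w=\frac{\kappa}{2N\gamma_2},\qquad n=\frac{N(R-\Gamma)}{2\kappa},\qquad r^2=\kappa(R-\Gamma)\eta .$$

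It follows that $\overline\delta$ and $\alpha$ are $O(1/\kappa)$. To the same relative accuracy, $P=2\gamma_2/\kappa$ and $\boldsymbol\ell^T\mathsf D\boldsymbol\ell=g^2/(2\gamma_2)$. Equation (10) then gives Eq. (18).

**Linearization.** Let $u,v,z$ now denote deviations, and put $X+iY=2\kappa\sqrt n\,a'/N$. With $b=\gamma_2+\delta^2/\gamma_2$,

$$\begin{aligned}\dot X&=\tfrac\kappa2(\overline{ru}-X)+\delta_cY,\qquad \dot Y=\tfrac\kappa2(\overline{rv}-Y)-\delta_cX,\\ \dot u&=-\gamma_2u+\delta v+rz+(b/r)X,\\ \dot v&=-\gamma_2v-\delta u+(b/r)Y,\\ \dot z&=-\gamma_1z-ru-X+(\delta/\gamma_2)Y.\end{aligned}$$

The coefficients of $X$ and $Y$ in the last three lines have relative errors $O(1/\kappa)$.

**Elimination of the field.** In terms of field variables $\mathsf x$ and atomic variables $\mathsf y$, the system is

$$\dot{\mathsf x}=\tfrac\kappa2(\mathsf C\mathsf y-\mathsf x)+\mathsf E\mathsf x,\qquad \dot{\mathsf y}=\mathsf A\mathsf y+\mathsf B\mathsf x,$$

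with $\mathsf A,\mathsf C=O(\sqrt\kappa)$ and $\mathsf B,\mathsf E=O(1)$. The subspace $\mathsf x=\mathsf H\mathsf y$ is invariant if

$$\mathsf H=\mathsf C+\tfrac2\kappa\,[\mathsf E\mathsf H-\mathsf H(\mathsf A+\mathsf B\mathsf H)].$$

The right side is a contraction on $\|\mathsf H-\mathsf C\|\le\|\mathsf C\|$, with Lipschitz constant $O(\kappa^{-1/2})$. One iteration gives $X=\overline{ru}-2\overline{r^2z}/\kappa$ and $Y=\overline{rv}$, up to coefficients $O(\kappa^{-1/2})$. The two eigenvalues transverse to this subspace are $-\kappa/2+O(\sqrt\kappa)$.

On the subspace, set $\psi=rv$ and $q=ru-(\delta/\gamma_2)\overline\psi$. Then

$$\begin{aligned}\dot q&=r^2z-\gamma_2q+b\,\overline q+(\delta/\gamma_2)\,\overline{\delta q}+\delta(\psi-\overline\psi),\\ \dot z&=-q-\overline q-\gamma_1z+2\,\overline{r^2z}/\kappa,\\ \dot\psi&=-\gamma_2(\psi-\overline\psi)-\delta q.\end{aligned}$$

In the variables $(q/\sqrt\kappa,z,\psi/\sqrt\kappa)$, the matrix is $\sqrt\kappa\,\mathsf M_0+\mathsf M_1+O(\kappa^{-1/2})$.

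**Eigenvalues.** The leading part is $\dot q=r^2z$, $\dot z=-q-\overline q$, $\dot\psi=0$. It conserves

$$\overline{|q|^2}+|\overline q|^2+\overline{r^2|z|^2}+\overline{|\psi|^2},$$

so it is anti-Hermitian in the corresponding inner product. The $O(1)$ eigenvalue shifts are therefore the eigenvalues of $\mathsf M_1$ projected onto the eigenspaces of $\mathsf M_0$.

Its nonzero eigenvalues are $i\varpi$, with $\varpi^2=\kappa(R-\Gamma)y$, $yq=\eta(q+\overline q)$ and $r^2z=i\varpi q$. In these modes $q$ and $z$ carry equal shares of the conserved form. There are three types of eigenspace.

1. *The $M$ variables $\psi$.* The shifts are $-\gamma_2$, with multiplicity $M-1$, and one zero. The latter is the exact phase mode.

2. *Modes with $\overline q=1$.* Here $q=\eta/(y_j-\eta)$, $\overline{\delta q}=0$ and $\overline{q^2}=1+V_j$. The shift is
$$-\frac{\gamma_1+\gamma_2}2+\frac{\gamma_2+\sigma^2/\gamma_2+(R-\Gamma)y_j}{2+V_j}.$$

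3. *Modes with $\overline q=0$.* These are supported in one coupling class, with $y=\eta_k$. Apart from uniform damping, only the positive rank-one term $(\delta/\gamma_2)\overline{\delta q}$ contributes. The largest shift occurs for $q\propto\delta$ and is
$$-\frac{\gamma_1+\gamma_2}2+\frac{p_k\sigma^2}{2\gamma_2}.$$

These types account for $M+2K+2(M-K)=3M$ eigenvalues, which is all of them. The shifts of types 2 and 3 are all negative if $\sigma^2<\sigma_c^2$, and at least one is positive if $\sigma^2>\sigma_c^2$. This proves Result 3. ∎

**Standing wave.** Take $p_k=1/K$ and $\eta_k=\eta_0\sin^2(\pi k/2K)$ for $k=1,\dots,K$. Consider a root between $\eta_k$ and $\eta_{k+1}$.

The function $q=\eta/(y-\eta)$ has mean 1 and is positive only on a fraction $k/K$ of the atoms, so $\overline{q^2}\ge K/k$. Also $\eta_k/\eta_{k+1}\ge k^2/(k+1)^2$ gives $|q_{k+1}|\ge k/2$, so $\overline{q^2}\ge k^2/(4K)$. Together these imply $1+V_j\ge(K/4)^{1/3}$.

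As $K\to\infty$, these roots and the entries containing $1/p_k$ drop out of the minimum in Eq. (17). For the largest root, Eq. (16) tends to $(1-\eta_0/y)^{-1/2}-1=1$. This gives $y=4\eta_0/3$, and differentiating the same average gives $V=1$. With $\eta_0=4Ng_{\rm eff}^2/\kappa^2$, Eq. (21) follows.
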